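\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\L{\mathbb{L}}
\def\S{\mathbb{S}}
\def\H{\mathbb{H}}
\def\cD{\mathcal{D}}
\def\vphi{\varphi}
\def\im{\operatorname{Im}}

\begin{document}

\title{Closest returns and the ultrametric dynamics of cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kiwi's theorem that the filled Julia set of a cubic polynomial, over an ultrametric field of residual characteristic zero, has no wandering components other than points. The tableaux of Branner and Hubbard are replaced by a single lower bound for derivatives, which telescopes along the closest returns of the critical orbit. We also obtain short proofs of Kiwi's characterization of compact Julia sets, and of his parametrization of non-renormalizable complex cubic polynomials by almost periodic functions.
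\end{abstract}

\maketitle

\section{Introduction}

This paper gives short proofs of the theorems of Kiwi~\cite{K} on cubic polynomials over ultrametric fields. Throughout, $\L$ is an algebraically closed field, complete for a non-trivial ultrametric absolute value, in which $|2|=|3|=1$. This includes all the fields considered in~\cite{K}.

\medskip
The filled Julia set $K(\vphi)$ of a polynomial $\vphi$ consists of the points with bounded orbit, and the Julia set $J(\vphi)$ is its boundary. Over $\L$ one divides $K(\vphi)$ into infraconnected components (Subsection~\ref{comp-ss}). Benedetto found $p$-adic polynomials for which such a component is a wandering ball (see~\cite{Ben}). The main theorem of~\cite{K} excludes this for cubic polynomials over $\L$. We prove it in its strong form~\cite[Theorems~1 and~4.10]{K}.

\begin{introtheorem}\label{wandering-it}
Let $\vphi\in\L[z]$ be cubic. An infraconnected component of $K(\vphi)$ which is not a point is eventually periodic. More precisely, such components are closed balls, and they are exactly the components that some iterate maps onto a periodic component containing a critical point. Moreover, no dynamical end has empty intersection.
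\end{introtheorem}

The original proof encodes orbits by marked grids, establishes the rules these grids obey, and invokes the theorem of Branner and Hubbard~\cite[Theorem~4.3]{BH} on the divergence of a sum of moduli. That theorem is proved by counting descendants of annuli (see~\cite{Mi}). Trucco~\cite{Tr} later treated tame polynomials of every degree by studying algebraic degrees and perturbing. His method requires the elements algebraic over a discretely valued subfield to be dense, so it does not cover every $\L$.

Our proof uses neither approach. Place the non-escaping critical point at $0$, let $\lambda>1$ be the size of the quadratic coefficient, and let $r$ be the radius of the component of $0$. In the essential case the critical orbit approaches this component without entering it, with record distances $s_0>s_1>\cdots\to r$ from $0$. We show that the derivative from the critical value to the $k$-th record is at least $\lambda/s_{k-1}$. The component of the critical value has radius $\lambda r^2$. Its image at that time misses $0$, and so has radius less than $s_k$. Hence
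$$\lambda^2r^2<s_{k-1}s_k\longrightarrow r^2,$$
and $r=0$.

\medskip
The same estimate shortens the proofs of the other two theorems stated in the introduction of~\cite{K}. Consider the family
$$\vphi_{\alpha,\beta}(z)=z^3-3\alpha^2z+\beta,\qquad(\alpha,\beta)\in\L^2.$$
The parameters for which both critical points $\pm\alpha$ escape form the shift locus.

\begin{introtheorem}\label{compact-it}
For $\vphi=\vphi_{\alpha,\beta}$ these four conditions are equivalent:

(i) $J(\vphi)$ is non-empty and compact.

(ii) $K(\vphi)=J(\vphi)$.

(iii) Every periodic point is repelling.

(iv) $(\alpha,\beta)$ is a limit of points of the shift locus.
\end{introtheorem}

Kiwi and Nie~\cite{KN} have since described the closure of the shift locus for tame polynomials of any degree.

\medskip
Let $\S$ be the completed field of Puiseux series over $\overline{\Q}\subset\C$. Its elements are the series $\sum_{\mu\in\Q}a_\mu t^\mu$ with finitely many terms below any given exponent, and $t$ has absolute value $e^{-1}$. Let $\sigma$ be the automorphism $\sum a_\mu t^\mu\mapsto\sum a_\mu e^{2\pi i\mu}t^\mu$. Denote by $A_\S$ the set of $\beta\in\S$ such that $t^{-1}$ lies in a non-periodic infraconnected component of $K(\vphi_{t^{-1},\beta})$. Denote by $A_\C$ the set of $(a,b)\in\C^2$ such that $a$ lies in a non-periodic connected component of $K(\vphi_{a,b})$. Put $\H_\epsilon=\{T\in\C:|e^{2\pi iT}|<\epsilon\}$.

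\begin{introtheorem}\label{complex-it}
Let $\epsilon=1/40$. For each $\beta=\sum a_\mu t^\mu\in A_\S$ there is an analytic almost periodic function $b_\beta$ on $\H_\epsilon$ with Fourier series $\sum a_\mu e^{2\pi i\mu T}$. The map
$$(T,\beta)\longmapsto(e^{-2\pi iT},b_\beta(T))$$
is continuous, is holomorphic in $T$, and sends $\H_\epsilon\times A_\S$ onto $A_\C\cap\{|a|>1/\epsilon\}$. It becomes a homeomorphism once each $(T+1,\beta)$ is identified with $(T,\sigma\beta)$.
\end{introtheorem}

The identification is printed with $T-1$ in~\cite{K}; the sign above is the one used in the proof given there. That proof relies on the description of parameter space by marked grids, on a Thurston map, and on the wringing construction. We need none of these.

\medskip
Several of the ideas used below are borrowed. The language of balls and ends is that of~\cite{K,Ri}. Lemma~\ref{avoid-l} is the usual expansion argument, as in~\cite[Theorem~3.1]{K}, and Lemma~\ref{delta-l} is a version of~\cite[Lemma~5.10(i)]{K} for derivatives. Following an orbit while it stays close to the critical orbit is the binding argument of Benedicks and Carleson~\cite{BC}. Closest returns were used against wandering intervals by Guckenheimer~\cite{Gu}, and our estimate is akin to Lyubich's bounds for the principal nest~\cite{Ly}. Other lower bounds for derivatives along a critical orbit appear in~\cite{LPS,Nie}. Lemma~\ref{transversal-l} applies the method of quadratic differentials of~\cite{Ts,LSS}, and the winding argument in Lemma~\ref{center-l} goes back to Douady and Hubbard~\cite{DH}. What we believe to be new is Lemma~\ref{key-l} with its telescoping, and the route to Theorems~\ref{compact-it} and~\ref{complex-it} that it opens.

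\medskip
The paper is organized as follows. Section~\ref{prelim-s} recalls elementary facts about balls and fixes a normal form. Section~\ref{dynamical-s} contains the whole proof of Theorem~\ref{wandering-it}. Section~\ref{parameter-s} transfers the derivative estimate to parameter space and proves Theorem~\ref{compact-it}. Section~\ref{complex-s} proves Theorem~\ref{complex-it}. No result of~\cite{K} or~\cite{BH} is assumed.

\section{Preliminaries}\label{prelim-s}

\subsection{Polynomials and balls}
For $s\ge0$ put $B(z,s)=\{w\in\L:|w-z|\le s\}$. This set is a {\bf ball} if $s>0$, and a {\bf closed ball} if $s\in|\L^*|$. Two balls are nested or disjoint. If $P$ is a non-constant polynomial and $P(z+h)=\sum a_kh^k$, the Newton polygon gives
\begin{equation}\label{radius-e}
P(B(z,s))=B\Big(P(z),\ \max_{k\ge1}|a_k|s^k\Big)
\end{equation}
(see~\cite[Chapter~3]{Ben}). So the radius of the image is at least $|P'(z)|s$, and it increases continuously and strictly with $s$. It follows that the preimage of a closed ball is a finite disjoint union of closed balls, each mapped onto it. The radius in (\ref{radius-e}) does not change when the field is extended.

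\begin{lemma}\label{extension-l}
A decreasing sequence of closed balls has a common point in some complete algebraically closed extension of $\L$.
\end{lemma}

\begin{proof}
Suppose there is no common point in $\L$. A non-zero polynomial then has no zero in the $n$-th ball for large $n$, so its absolute value is constant there. These constants define an absolute value on $\L(X)$ for which $X$ lies in every ball. Take a completed algebraic closure.
\end{proof}

\subsection{Dynamical balls and components}\label{comp-ss}
Every cubic polynomial is affinely conjugate to some $\vphi=\vphi_{\alpha,\beta}$. Let $R=\max(1,|\alpha|,|\beta|^{1/3})$ and $D_0=B(0,R)$. Outside $D_0$ we have $|\vphi(z)|=|z|^3$, so $K=K(\vphi)$ is the decreasing intersection of the sets $\vphi^{-n}(D_0)$. The closed balls that make up $\vphi^{-n}(D_0)$ are the {\bf balls of level $n$}. A {\bf dynamical end} is a decreasing sequence consisting of one ball of each level.

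For $z\in K$ let $D_n(z)$ be the ball of level $n$ containing $z$, and $r_n(z)$ its radius. Put
$$\rho(z)=\lim r_n(z),\qquad C(z)=\bigcap_nD_n(z)=B(z,\rho(z)).$$

A set $X$ is {\bf infraconnected}~\cite{Es} if the closure of $\{|y-x|:y\in X\}$ is an interval for every $x\in X$. Balls are infraconnected, and an infraconnected subset of a finite disjoint union of closed balls lies in one of them. Hence $C(z)$ is the infraconnected component of $z$ in $K$, in agreement with~\cite[Lemma~2.10]{K}. It contains every ball about $z$ that lies in $K$. In particular $J(\vphi)=\{z\in K:\rho(z)=0\}$.

Since $\vphi(D_{n+1}(z))=D_n(\vphi(z))$, formula (\ref{radius-e}) gives $\vphi(C(z))=C(\vphi(z))$ and
\begin{equation}\label{schwarz-e}
|(\vphi^n)'(z)|\,\rho(z)\le\rho(\vphi^n(z)).
\end{equation}
As $\rho$ is bounded, $\rho(z)=0$ whenever the derivatives $(\vphi^n)'(z)$ are unbounded.

\subsection{Normal form}\label{normal-ss}
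Choose the sign of $\alpha$ so that $|\vphi(\alpha)|\le|\vphi(-\alpha)|$. There are three cases.

\smallskip\noindent
{\it Case I: $R=1$.} Then $K=D_0$ is a fixed closed ball containing both critical points.

\smallskip\noindent
{\it Case II: $R>1$ and $|\vphi(\alpha)|>R$.} Both critical points escape. For $z\in K$, the identity $\vphi(z)-\vphi(\pm\alpha)=(z\mp\alpha)^2(z\pm2\alpha)$ gives $|z\mp\alpha|^2\ge|\vphi(\alpha)|/R$. Hence $|\vphi'|\ge|\vphi(\alpha)|/R>1$ on $K$, and every component is a point.

\smallskip\noindent
{\it Case III: $R>1$ and $|\vphi(\alpha)|\le R$.} Since $\vphi(\alpha)=\beta-2\alpha^3$, we must have $|\alpha|=R$. The substitution $z\mapsto\alpha(1+z)$ turns $\vphi$ into
\begin{equation}\label{normal-e}
f(z)=f_v(z)=\alpha^2z^2(z+3)+v,\qquad\text{where }\beta=2\alpha^3+\alpha(1+v).
\end{equation}
Now $D_0=B(0,1)$, $|v|\le1$, and $\lambda:=|\alpha|^2>1$. The critical points are $0$ and $-2$, and the latter escapes because $|f(-2)|=\lambda$.

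For $z\in K$ the number $f(z)-f(-2)=\alpha^2(z+2)^2(z-1)$ has absolute value $\lambda$. So $|z+2|=1$ and $|f'(z)|=\lambda|z|$. From
$$f(z+h)-f(z)=\alpha^2\big(3z(z+2)h+3(z+1)h^2+h^3\big)$$
we obtain, for $z\in K$ and $|h|<|z|$, $s\le|z|$,
\begin{equation}\label{linear-e}
|f(z+h)-f(z)|=|f'(z)|\,|h|,\qquad f(B(z,s))=B(f(z),|f'(z)|s).
\end{equation}
At the critical point we obtain, for $|h|<1$ and $s\le1$,
\begin{equation}\label{square-e}
|f(h)-v|=\lambda|h|^2,\qquad f(B(0,s))=B(v,\lambda s^2).
\end{equation}

\section{The dynamical space}\label{dynamical-s}

{\bfseries\slshape Until the proof of Theorem~\ref{wandering-it}, $f$ is as in Case III.} We write $z_n=f^n(z)$ and $c_n=f^n(0)$.

\subsection{Orbits that avoid the critical point}

\begin{lemma}\label{avoid-l}
Let $z\in K$ and $m\ge1$. If $0\notin D_m(z_n)$ for all $n$, then $|(f^n)'(z)|\to\infty$.
\end{lemma}

\begin{proof}
Balls of level $1$ are smaller than $D_0$, because $f(D_0)\ne D_0$. Pulling back, $r_m<r_{m-1}$ on $K$. These functions take finitely many values, so $r_{m-1}\ge\kappa r_m$ for some $\kappa>1$. By (\ref{linear-e}),
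$$|f'(z_n)|\,r_m(z_n)=r_{m-1}(z_{n+1})\ge\kappa\,r_m(z_{n+1}).$$
Hence $|(f^n)'(z)|\ge\kappa^nr_m(z_n)/r_m(z)$.
\end{proof}

If $0\notin K$, the lemma applies to every $z\in K$, and all components are points. If $0\in K$, it applies whenever $\inf|z_n|>\rho(0)$.

\subsection{Closest returns}
{\bfseries\slshape In this subsection $0\in K$ and $r=\rho(0)$.} For $r<s\le1$, let $\ell(s)\le\infty$ be the first $j\ge1$ with $|c_j|\le s$, and put
$$s^+=\inf\big(\{\lambda\}\cup\{|c_j|:1\le j<\ell(s)\}\big)\ \ge\ s.$$
Thus $s^+$ records how close the critical orbit comes to $0$ before it enters $B(0,s)$.

\begin{lemma}\label{key-l}
Let $z\in K$, $s>r$ and $n\ge1$. If $|z_j|\ge s$ for $0\le j<n$, and $|z_n|<s$, then
$$|(f^n)'(z)|\ge\max(1,\ s^+/|z|).$$
\end{lemma}

\begin{proof}
We first find an integer $p\ge1$ and a number $\tau>|z|$ such that:

(a) $|z_j|>s$ for $0<j<p$;

(b) $|(f^p)'(z)|=\tau/|z|$;

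(c) $|z_p|=\tau$ or $\tau\ge s^+$.

\smallskip
If $|z|=1$, take $p=1$ and $\tau=\lambda$. Otherwise let $B=B(0,|z|)$, which is not contained in $K$. Some $f^p(B)$ with $p\ge1$ meets $B$. Indeed, if not, all these balls would omit $0$ and meet $D_0$, so they would lie in $D_0$, giving $B\subset K$. Take the least such $p$. Since $f^p(B)\subset B$ would also give $B\subset K$, we have $f^p(B)=B(0,\tau)$ with $\tau>|z|$.

For $0<j<p$ neither $z_j$ nor $c_j$ lies in $B$. This proves (a), and also $p\le\ell(s)$.

By (\ref{square-e}), the radius of $f(B)$ and the distance $|z_1-c_1|$ both equal $\lambda|z|^2=|z|\,|f'(z)|$. The balls $f(B),\dots,f^{p-1}(B)$ omit $0$, so (\ref{linear-e}) applies to each of them. Hence
$$\tau=|z_p-c_p|=|z|\,|(f^p)'(z)|,$$
which proves (b). The points $z_p$ and $c_p$ lie in $B(0,\tau)$ at distance $\tau$, so one of them has absolute value $\tau$. If $|z_p|\ne\tau$, then $|c_p|=\tau>s$. Thus $p<\ell(s)$ and $\tau\ge s^+$, which proves (c).

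\smallskip
Now argue by induction on $n$. By (a), $p\le n$. If $p=n$, then $|z_p|<s<\tau$, so $\tau\ge s^+$ and (b) gives the claim. If $p<n$, the inductive hypothesis for $z_p$, together with (b) and (c), gives
$$|(f^n)'(z)|\ge\frac{\tau}{|z|}\max\Big(1,\frac{s^+}{|z_p|}\Big)\ge\frac{\max(\tau,s^+)}{|z|}.\qedhere$$
\end{proof}

Suppose that the orbit of $z\in K$ never enters $C(0)$ and that Lemma~\ref{avoid-l} does not apply to it. Then $\inf|z_n|=r$, and the infimum is not attained. Let $n_0=0$, and let $n_{k+1}$ be the first $n>n_k$ with $|z_n|<|z_{n_k}|$. The records $s_k=|z_{n_k}|$ decrease to $r$. Applying Lemma~\ref{key-l} between consecutive records gives
\begin{equation}\label{product-e}
|(f^{n_k})'(z)|\ge\prod_{i<k}\frac{s_i^+}{s_i}.
\end{equation}
The component of $z_{n_k}$ omits $0$, so its radius is less than $s_k$. By (\ref{schwarz-e}),
\begin{equation}\label{main-e}
\rho(z)\prod_{i<k}\frac{s_i^+}{s_i}<s_k.
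\end{equation}

\begin{proposition}\label{critical-p}
If $C(0)$ is not periodic, then $r=0$ and $\sup_n|(f^n)'(v)|=\infty$.
\end{proposition}

\begin{proof}
The orbit of $v$ never enters $C(0)$, and $\rho(v)=\lambda r^2$ by (\ref{square-e}). If Lemma~\ref{avoid-l} applies to $v$, we are done. Otherwise take $z=v$ above. By the definition of the records, $s_0^+=\lambda$ and $s_i^+=s_{i-1}$ for $i\ge1$. So the product telescopes to $\lambda/s_{k-1}$, and (\ref{main-e}) reads
$$\lambda^2r^2<s_{k-1}s_k.$$
The right side tends to $r^2$ and $\lambda>1$, so $r=0$. Then (\ref{product-e}) gives $|(f^{n_k})'(v)|\ge\lambda/s_{k-1}\to\infty$.
\end{proof}

\begin{proposition}\label{other-p}
If the orbit of $z\in K$ never enters $C(0)$, then $\rho(z)=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{avoid-l} we may assume that (\ref{main-e}) holds. If $r=0$, its right side tends to $0$, while every factor of the product is at least $1$. If $r>0$, then $C(0)$ is periodic by Proposition~\ref{critical-p}, so $|c_j|$ takes only finitely many values greater than $r$. Thus $s_i^+$ stays above a constant greater than $r$, while $s_i\to r$, and the product diverges. In both cases $\rho(z)=0$.
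\end{proof}

\subsection{Proof of Theorem~\ref{wandering-it}}
The claims about components have been proved in Cases I and II, and in Case III when $0\notin K$. Suppose that $0\in K$. A component which is not a point is eventually mapped onto $C(0)$, by Proposition~\ref{other-p}. Then $r>0$, and $C(0)$ is periodic by Proposition~\ref{critical-p}.

Conversely, let $C(0)$ have period $q$, and recall that $(f^q)'(0)=0$. If $r$ were $0$, then $f^q$ would fix $0$ and map small balls about $0$ into themselves, which forces $r>0$. So $r>0$, and (\ref{radius-e}) gives $r=|a_k|r^k$ for some Taylor coefficient $a_k$ of $f^q$ with $k\ge2$. As $|\L^*|$ is divisible, $C(0)$ is a closed ball. By (\ref{radius-e}), so is every component mapped onto it.

Finally, consider an end of any cubic polynomial. If its radii tend to $0$, it has a common point by completeness. Otherwise pass to the extension given by Lemma~\ref{extension-l}. There the intersection of the end is a component of positive radius. By what we have just proved, it contains an iterated preimage of a critical point. This preimage is algebraic over $\L$, hence belongs to $\L$. \qed

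\section{Parameter space}\label{parameter-s}

{\bfseries\slshape Fix $\alpha$ with $|\alpha|>1$, and let $f=f_v$ satisfy $0\in K(f)$.} Consider the polynomials $P_n(u)=f_u^n(0)$, and put $\Delta_n=|(f^n)'(v)|$. Note that $|P_1'(v)|=\Delta_0=1$.

\subsection{Derivatives with respect to the parameter}

\begin{lemma}\label{delta-l}
If $n\ge1$ and $c_1,\dots,c_n\notin C(0)$, then $|P_{n+1}'(v)|=\Delta_n>1$.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $s$ be the minimum of $|c_j|/\Delta_{j-1}$ over $1\le j\le n$, attained at $j=m$, and let $W=B(v,s)$. By (\ref{linear-e}), $f^j(W)$ has radius $s\Delta_j$ for $0\le j\le n$. In particular $f^{m-1}(W)$ contains both $0$ and $c_m$, so it does not lie in $K$. Therefore $f^m(W)$, which contains $v$, is not contained in $W$. Hence $f^m(W)\supsetneq W$, and so $f^n(W)\supsetneq f^{n-m}(W)$. This gives $\Delta_n>\Delta_{n-m}\ge1$.

In the identity $P_{n+1}'(v)=f'(c_n)P_n'(v)+1$, the first term has absolute value $\Delta_n>1$. The lemma follows.
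\end{proof}

\begin{proposition}\label{parameter-p}
(i) If $C(0)$ is not periodic, then $\sup_n|P_n'(v)|=\infty$.

(ii) If $C(0)$ has period $q$, then $0\in K(f_u)$ for all $u\in B(v,\rho(v))$, and $P_q$ has a zero in this ball.
\end{proposition}

\begin{proof}
Part (i) follows from Proposition~\ref{critical-p} and Lemma~\ref{delta-l}.

In (ii), formula (\ref{linear-e}) and the lemma give $\rho(c_j)=\rho(v)\Delta_{j-1}\ge\rho(v)$ for $1\le j\le q$. So for $|u-v|\le\rho(v)$, the map $f_u=f+(u-v)$ still sends each ball of the cycle of $C(0)$ into the next one. Since $|P_q'(v)|=\Delta_{q-1}$, the image of $B(v,\rho(v))$ under $P_q$ contains $B(c_q,\rho(c_q))=C(0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{compact-it}}
Condition (ii) says that every component is a point.

Assume (ii). By Theorem~\ref{wandering-it} the radii of every end tend to $0$. By K\"onig's lemma, so does the largest radius of level $n$. Thus $K$ is closed and totally bounded. It contains the fixed points, so (i) holds. A non-repelling periodic point is the center of a small ball mapped into itself by an iterate, so (iii) holds.

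For (iv), we may suppose that some critical point does not escape. Then we are in Case III with $C(0)=\{0\}$, which is not periodic by Theorem~\ref{wandering-it}. By Proposition~\ref{parameter-p}(i) and (\ref{radius-e}), the $P_n$ are not uniformly bounded on any ball about $v$. Hence $0$ escapes under $f_u$ for some $u$ arbitrarily close to $v$, and $-2$ escapes as well.

Now assume that (ii) fails. By Theorem~\ref{wandering-it} some component $B$ is a closed ball containing a critical point $\omega$, with $\vphi^q(B)=B$. For all nearby parameters, $B$ still contains a critical point and is mapped into itself by the $q$-th iterate. So (iv) fails.

The derivative of $\vphi^q(z)-z$ at $\omega$ is $-1$, so by (\ref{radius-e}) this polynomial has a zero in $B$. Again by (\ref{radius-e}), that periodic point is not repelling. So (iii) fails.

For (i) we argue as in~\cite[Corollary~2.12]{K}. If $y\in J(\vphi)$, each $D_n(\omega)$ contains a point of $\vphi^{-n}(y)\subset J(\vphi)$. Any limit point of these lies in $B$, which is disjoint from $J(\vphi)$. So (i) fails. \qed

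\section{Complex cubic polynomials}\label{complex-s}

{\bfseries\slshape From now on $\L=\S$ and $\alpha=t^{-1}$.} The absolute value of $\S$ is written $|\cdot|_o$. For $T\in H:=\H_{1/20}$ put $\eta=e^{2\pi iT}$ and $\eta^\mu=e^{2\pi i\mu T}$. For a convergent Puiseux series $\nu$, let $\nu(T)$ be the result of replacing each $t^\mu$ by $\eta^\mu$.

The complex counterparts of $f_u$ and $P_n$ are
$$f_{T,u}(z)=\eta^{-2}z^2(z+3)+u,\qquad P_{n,T}(u)=f_{T,u}^n(0).$$
When $T$ and $u$ are understood we write $f=f_{T,u}$ and $c_n=P_{n,T}(u)$. If $|z|\ge\max(9,|u|)$, then $|f(z)|>2|z|$. It follows that
\begin{equation}\label{escape-e}
|c_n|\ge9\quad\Longrightarrow\quad|c_{n+1}|>2|c_n|.
\end{equation}

Let $\Omega=\{|z|\le10\}$ and $X_n(T)=P_{n,T}^{-1}(\Omega)$. Then $X_1(T)=\Omega$, each $X_{n+1}(T)$ lies in the interior of $X_n(T)$, and $\bigcap X_n(T)=\{u:0\in K(f)\}$. For $u\in\Omega$, the set $K(f)$ is the decreasing intersection of the $f^{-k}(\Omega)$, and the orbit of $f(-2)$ stays outside $\Omega$.

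\subsection{Transversality}

\begin{lemma}\label{transversal-l}
Let $T\in H$ and $M=|\eta|^{-2}/20$. Then $P_{n,T}$ has no critical value $w$ with $9\le|w|\le M$.
\end{lemma}

\begin{proof}
Suppose that $P_{n,T}'(u)=0$ and $9\le|c_n|\le M$. Let
$$U=\{|z|<2M\},\qquad E=\{|z|<1/2\}\cup\{|z+3|<1/2\}.$$
By (\ref{escape-e}), the points $u=c_1,\dots,c_n$ have modulus at most $M$. On $f^{-1}(U)$ we therefore have $|z^2(z+3)|\le3/20$, so $f^{-1}(U)\subset E$. In particular $c_1,\dots,c_{n-1}\in E$. None of $c_1,\dots,c_n$ is critical, since $-2\notin E$ and the orbit of $0$ escapes.

Put $m_j=1/(f^{j-1})'(u)$. The chain rule gives $m_1+\dots+m_n=m_nP_{n,T}'(u)=0$. Define
$$Q(z)=\sum_{j=1}^n\frac{m_j}{z-c_j},\qquad f_*Q(z)=\sum_{f(y)=z}\frac{Q(y)}{f'(y)^2}.$$
The residue theorem, applied to $y\mapsto Q(y)/\big(f'(y)(f(y)-z)\big)$, gives
$$f_*Q(z)=\sum_{j=1}^n\frac{m_{j+1}}{z-c_{j+1}}+\sum_{\omega\in\{0,-2\}}\frac{Q(\omega)/f''(\omega)}{z-f(\omega)}.$$
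Hence
$$f_*Q(z)-Q(z)=\frac{\gamma_1}{z-c_{n+1}}+\frac{\gamma_2}{z-f(-2)}+\frac{\gamma_3}{z-u},$$
where $\gamma_1=m_n/f'(c_n)$ and $\gamma_2=Q(-2)/f''(-2)$. Both $Q$ and $f_*Q$ are $o(1/z)$ at infinity, so $\gamma_3=-\gamma_1-\gamma_2$.

Let $I=\int_{U\setminus E}|Q|$, taken with respect to area. The disks $|z-c_n|<1$ and $|z+2|<1/2$ lie in $U\setminus E$ and contain no pole of $Q$ other than $c_n$. Cauchy's formula gives $0<2\pi|m_n|\le I$ and $\pi|Q(-2)|\le4I$. Since $|f'(c_n)|\ge|f''(-2)|=6|\eta|^{-2}$, we get $|\gamma_1|+|\gamma_2|+|\gamma_3|\le|\eta|^2I$.

A change of variables gives $\int_U|f_*Q|\le\int_{f^{-1}(U)}|Q|\le\int_E|Q|$. Also $\int_U|z-x|^{-1}\le4\pi M$ for every $x\in\C$. Therefore
$$I\le\int_U|Q|-\int_U|f_*Q|\le\int_U|f_*Q-Q|\le4\pi M|\eta|^2I=\frac{\pi}{5}I,$$
a contradiction.
\end{proof}

In particular, $\partial\Omega$ consists of regular values of $P_{n,T}$ for all $T\in H$. So the components of $X_n(T)$ are smooth closed disks which move continuously with $T$. They can be labelled consistently because $H$ is simply connected.

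Likewise, for $w\in\partial\Omega$ the roots of $P_{n,T}=w$ are holomorphic functions of $T\in H$, bounded by $10$. The translation $T\mapsto T+1$ permutes them. Hence each is given on all of $H$ by a convergent power series in some $\eta^{1/m}$.

\subsection{Parameter balls and parameter disks}
In $\S$, the sets $\{|P_n|_o\le1\}$ decrease with $n$, and their intersection is $\{v:0\in K(f_v)\}$. The closed balls that make up the $n$-th set are the {\bf parameter balls of level $n$}. Each can be written as
$$\cD=\{\nu_0+t^Nx:|x|_o\le1\},$$
where $\nu_0$ is a finite sum and $N\ge0$ is rational. We call $N$ the {\bf order} of $\cD$.

\begin{lemma}\label{match-l}
There is a bijection $\cD\mapsto\cD(T)$ from the parameter balls of level $n$ to the components of $X_n(T)$, continuous in $T\in H$, such that:

(i) A root $\nu\in\S$ of $P_k=10$, with $k\ge n$, lies in $\cD$ if and only if $\nu(T)\in\cD(T)$.

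(ii) $P_q$ has a zero in $\cD$ if and only if $P_{q,T}$ has a zero in $\cD(T)$.

(iii) If $\cD$ has order $N$, then $\operatorname{diam}\cD(T)\le20\,(20|\eta|)^N$.
\end{lemma}

Each ball of level $k$ contains a root of $P_k=10$. So by (i), these bijections preserve inclusions between levels.

\begin{proof}
Since $P_n$ maps $\cD$ onto the unit ball, the coefficients of $x\mapsto P_n(\nu_0+t^Nx)$ are finite sums of non-negative powers of $t$. Their constant terms form a polynomial $\tilde P\in\C[x]$. By the Newton polygon, its degree $d\ge1$ is the number of zeros of $P_n$ in $\cD$. As $\im T\to\infty$,
$$P_{n,T}(\nu_0(T)+\eta^Nx)\to\tilde P(x)\quad\text{locally uniformly.}$$

By Lemma~\ref{transversal-l} and Hurwitz's theorem, all critical values of $\tilde P$ have modulus at most $9$. So $\tilde P^{-1}(\Omega)$ is a single smooth disk. For large $\im T$ it persists as a component $\cD(T)$ of $X_n(T)$. This component lies within $O(|\eta|^N)$ of $\nu_0(T)$, and $P_{n,T}$ has degree $d$ on it. We extend $\cD(T)$ to all $T\in H$ by continuity.

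For another ball of level $n$, with data $\nu_0'$ and $N'$, the leading exponent of $\nu_0-\nu_0'$ is smaller than both $N$ and $N'$. Hence distinct balls give distinct components. The degrees $d$ add up to $\deg P_n$, so every component occurs. The same comparison of exponents shows that if $\nu\in\cD$ is convergent and $\nu(T)\in X_n(T)$ for large $\im T$, then $\nu(T)\in\cD(T)$ for large $\im T$.

By the Newton--Puiseux theorem~\cite{Fi}, the roots in $\S$ of $P_k=10$ and of $P_q=0$ are convergent, and for large $\im T$ they give all the complex roots. Over both fields these roots lie in the sets of level $n$. This proves (i) and (ii) for large $\im T$. Statement (i) persists on $H$, because $\nu(T)$ is continuous and stays in $X_n(T)$. Statement (ii) persists because the zeros of $P_{q,T}$ lie in $X_{n+1}(T)$, and so never cross $\partial\cD(T)$.

For (iii), take two points of $\partial\cD(T)$. They are values of roots of $P_{n,T}=w$ and $P_{n,T}=w'$, with $w,w'\in\partial\Omega$, and these roots stay in $\cD(T)$ as $T$ varies. Their difference is a power series in some $\eta^{1/m}$. It is bounded by $20$ for $|\eta|<1/20$, and it is $O(|\eta|^N)$. Schwarz's lemma gives the bound.
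\end{proof}

\subsection{Parameter ends}
A {\bf parameter end} is a decreasing sequence $\{\cD_n\}$ consisting of one parameter ball of each level. Call it {\bf centered} if, for some $q$, the polynomial $P_q$ has a zero in every $\cD_n$.

Let $A$ be the set of $v\in\S$ for which $0$ lies in a non-periodic component of $K(f_v)$. Define $A(T)\subset\C$ in the same way for $f_{T,u}$, using connected components.

\begin{lemma}\label{center-l}
Let $\{\cD_n\}$ be a parameter end and $T\in H$.

(i) A point of $\bigcap\cD_n$ lies in $A$ if and only if the end is not centered. If the end is not centered, its radii tend to $0$.

(ii) A point of $\bigcap\cD_n(T)$ lies in $A(T)$ if and only if the end is not centered.
\end{lemma}

\begin{proof}
(i) Let $v$ be a common point of the balls, taken in an extension if necessary (Lemma~\ref{extension-l}).

If $C(0)$ is periodic for $f_v$, Proposition~\ref{parameter-p}(ii) gives a ball about $v$ which lies in every $\cD_n$ and contains a zero of some $P_q$. That zero belongs to $\S$, so the end is centered.

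Suppose that $C(0)$ is not periodic. By (\ref{radius-e}), the radius of $\cD_n$ is at most $1/|P_n'(v)|_o$. So the radii tend to $0$, by Proposition~\ref{parameter-p}(i). Each $P_q$ has finitely many zeros and $v$ is not one of them, so the end is not centered.

\smallskip
(ii) Fix $k,q\ge1$, and let $u$ range over the disk $Y=\cD_{k+q}(T)$. By (\ref{escape-e}), the critical values of $f^k$ avoid $\partial\Omega$. So the components of $f^{-k}(\Omega)$ are closed disks which form a bundle over $Y$. Let $V_k(u)$ be the one that contains $0$. Since $c_q\in f^{-k}(\Omega)$ throughout $Y$, the condition $c_q\in V_k(u)$ holds either everywhere on $Y$ or nowhere.

We claim that it holds if and only if $P_{q,T}$ has a zero in $Y$. It certainly holds at a zero. Conversely, suppose that it holds and that $c_q$ never vanishes. Trivialize the bundle so that each $V_k(u)$ becomes the unit disk with $0$ at its center. Project $c_q$ radially to a point $y(u)\in\partial V_k(u)$. For $u\in\partial Y$ we have $f^k(c_q)\in\partial\Omega$, so $y(u)=c_q$. Thus $u\mapsto f_{T,u}^k(y(u))$ is a continuous map from $Y$ to $\partial\Omega$ which equals $P_{k+q,T}$ on $\partial Y$. This is impossible, because $P_{k+q,T}:\partial Y\to\partial\Omega$ has positive degree.

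For $u\in\bigcap\cD_n(T)$, the component of $0$ in $K(f)$ is $\bigcap_kV_k(u)$. It is periodic exactly when it contains some $c_q$. By the claim and Lemma~\ref{match-l}(ii), this happens exactly when the end is centered.
\end{proof}

\subsection{Proof of Theorem~\ref{complex-it}}
Let $\epsilon=1/40$ and $v\in A$. The parameter balls $\cD_n$ containing $v$ have orders $N_n\to\infty$. By Lemma~\ref{match-l}(iii),
\begin{equation}\label{diam-e}
\operatorname{diam}\cD_n(T)\le20\cdot2^{-N_n}\qquad(T\in\H_\epsilon).
\end{equation}
So $\bigcap\cD_n(T)$ is a single point $h_v(T)$. By Lemmas~\ref{match-l} and~\ref{center-l}, the map $v\mapsto h_v(T)$ is a bijection from $A$ onto $A(T)$.

Choose a root $\nu_n\in\cD_n$ of $P_n=10$. By (\ref{diam-e}), the periodic analytic functions $\nu_n(T)$ converge to $h_v$ uniformly on $\H_\epsilon$. A uniform limit of such functions is analytic and almost periodic, and Fourier coefficients pass to the limit~\cite{Bes}. The series $\nu_n$ and $v$ agree in all exponents below $N_n$. Hence the Fourier series of $h_v$ is obtained from $v$ by replacing $t^\mu$ with $e^{2\pi i\mu T}$.

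Consider the bijection $\Psi(T,v)=(T,h_v(T))$ from $\H_\epsilon\times A$ onto the set of pairs $(T,u)$ with $T\in\H_\epsilon$ and $u\in A(T)$. If $v'\in A\cap\cD_n$, then $|h_{v'}-h_v|\le20\cdot2^{-N_n}$, so $\Psi$ is continuous. The finitely many components of $X_n(T)$ are disjoint and move continuously. So if $\Psi(T',v')$ is close enough to $\Psi(T,v)$, then $h_{v'}(T')\in\cD_n(T')$, that is, $v'\in\cD_n$. Thus $\Psi$ is a homeomorphism.

The isometry $\sigma$ commutes with each $P_n$. It therefore permutes the parameter balls and preserves $A$. Since $(\sigma\nu_n)(T)=\nu_n(T+1)$, we get $h_{\sigma v}(T)=h_v(T+1)$. So $\Psi$ carries the identification of $(T+1,v)$ with $(T,\sigma v)$ to the identification of $(T+1,u)$ with $(T,u)$.

Finally, we undo the change of coordinates (\ref{normal-e}). The formula $\beta=2t^{-3}+t^{-1}(1+v)$ identifies $A$ with $A_\S$ and commutes with $\sigma$. The formulas $a=\eta^{-1}$ and $b=2a^3+a(1+u)$ identify the image of $\Psi$, modulo $T\mapsto T+1$, with $A_\C\cap\{|a|>1/\epsilon\}$. The theorem follows with $b_\beta=2\eta^{-3}+\eta^{-1}(1+h_v)$. \qed

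\end{document}
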